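\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Perm}{Perm}
\newcommand{\gen}[1]{\langle #1 \rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Abelian maps, kernels, and Hopf-Galois structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be an endomorphism of a group $G$ whose image $A$ is abelian. A theorem of Koch says that the permutations $h\mapsto g\psi(g^{-1})h\psi(g)$ form a regular subgroup of $\Perm(G)$ normalized by the left translations, and so, for finite $G$, determine a Hopf-Galois structure. We give a short proof by exhibiting this set as the image of the kernel of a homomorphism $G\times A\to A$. The opposite subgroup and the associated bi-skew brace follow with no further computation involving $\psi$.
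\end{abstract}

\maketitle

\section{Introduction}

Let $L/K$ be a finite Galois extension with group $G$. In \cite[Th.~3.1]{Koch21} Koch, extending work of Childs \cite{Childs13}, attaches a Hopf-Galois structure on $L/K$ to each endomorphism $\psi$ of $G$ with abelian image. The content of his theorem is that the permutations
\[\eta_g:h\mapsto g\psi(g^{-1})h\psi(g),\qquad g\in G,\]
form a group $N$, that $N$ is regular, and that $N$ is normalized by the left translations. He proves the three assertions separately. For the first and third, he expands a product and a conjugate and rearranges each into the form $\eta_w$ for a suitable word $w$. For the second, he uses a fixed point argument and a count.

The theorem now lies within several more general theories. Caranti and Stefanello \cite[Th.~1.1]{CS21} determine all endomorphisms for which its conclusion holds, by carrying out the product and conjugate computations and reducing each to a commutator condition. One can also apply Caranti's characterization of bi-skew braces \cite[Th.~3.1]{Caranti20} to the map $\gamma:G\to\Aut(G)$ with $\gamma(g)[h]=\psi(g^{-1})h\psi(g)$; see also \cite[\S2]{BNY22} and \cite[\S6]{ST23}. Its hypotheses are quickly checked, but the two computations reappear in its proof, as a functional equation for $\gamma$ and a commutator identity in the holomorph. Finally, $g\mapsto\psi(g^{-1})$ is a Rota-Baxter operator, so \cite[Prop.~3.1]{BG22} shows that $N$ is a regular subgroup which normalizes the left translations. That they in turn normalize $N$ must still be checked.

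Here we give a proof which needs neither computation. The group $G\times\psi(G)$ acts on $G$ by two-sided multiplication, and we observe that the pairs defining the $\eta_g$ form the kernel of a homomorphism. A kernel is a normal subgroup, and this settles the first and third assertions at once. Regularity is then read off from $\eta_g[1_G]=g$, as in \cite{CS21}. The argument uses no cited result and does not require $G$ to be finite.

Some of the ingredients are familiar. Two-sided multiplication is a standard source of regular subgroups \cite{BC12,Childs13}. Our set of pairs is, up to the order of the factors, the subgroup of $G\times G$ attached to the Rota-Baxter operator above (see \cite[\S4]{GG24}), and Koch shows in \cite{Koch22}, with his theorem already in hand, that both of its coordinates are homomorphisms on $N$. Our contribution is to recognize this set as a kernel and to deduce the theorem from that fact; we have not found this argument in the literature.

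Section \ref{background} fixes terminology, and theorem \ref{main} is Koch's result with the new proof. We then recover his opposite subgroup and bi-skew brace, and describe $N$ as a fiber product.

Throughout, $G$ is an arbitrary group with identity $1_G$. It needs to be finite only when it is regarded as a Galois group.

\section{Background}\label{background}

We use the notation of \cite{Koch21}.

\subsection{Regular subgroups and Hopf-Galois structures}

Write $\Perm(G)$ for the group of permutations of the set $G$, and $\eta[h]$ for the value of $\eta\in\Perm(G)$ at $h$. The left translations $\lambda(g)$ are given by $\lambda(g)[h]=gh$. A subgroup $N\le\Perm(G)$ is {\it $G$-stable} if $\lambda(G)$ normalizes it. It is {\it regular} if it is transitive with trivial point stabilizers; equivalently, if the map $\varkappa:N\to G$, $\varkappa(\eta)=\eta[1_G]$, is a bijection.

If $L/K$ is a finite Galois extension with group $G$, then the Hopf-Galois structures on $L/K$ are in bijection with the regular, $G$-stable subgroups of $\Perm(G)$. This theorem of Greither and Pareigis \cite{GP87} motivates the results below but is not used in their proofs.

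\subsection{Abelian maps and braces}

An {\it abelian map} on $G$ is an endomorphism of $G$ with abelian image.

A {\it skew left brace} \cite{GV17} is a set $B$ with two group operations $\cdot$ and $\circ$ satisfying
\[x\circ(y\cdot z)=(x\circ y)\cdot x^{-1}\cdot(x\circ z),\qquad x,y,z\in B,\]
where $x^{-1}$ is the inverse for $\cdot$. It is {\it bi-skew} \cite{Childs19} if the same relation holds with the two operations exchanged.

\section{Abelian Maps and Kernels}

We come to Koch's theorem.

\begin{theorem}[{\cite[Th.~3.1]{Koch21}}]\label{main}
Let $\psi$ be an abelian map on $G$, and put $\eta_g[h]=g\psi(g^{-1})h\psi(g)$ for $g,h\in G$. Then $N=\{\eta_g:g\in G\}$ is a regular, $G$-stable subgroup of $\Perm(G)$.
\end{theorem}

\begin{proof}
Let $A=\psi(G)$, and define two maps on the direct product $G\times A$:
\begin{align*}
\alpha&:G\times A\to\Perm(G), & \alpha(x,a)[h]&=xha,\\
\delta&:G\times A\to A, & \delta(x,a)&=\psi(x)\psi(a)a^{-1}.
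\end{align*}
Both are homomorphisms because $A$ is abelian: $x(yhb)a=(xy)h(ab)$ for $a,b\in A$, and $\delta$ is a product of three homomorphisms into $A$.

Every element of $G\times A$ can be written as $(ga^{-1},a)$ with $g\in G$ and $a\in A$, and $\delta(ga^{-1},a)=\psi(g)a^{-1}$. Hence
\[\ker\delta=\{(g\psi(g^{-1}),\psi(g)):g\in G\},\qquad\text{so}\qquad N=\alpha(\ker\delta).\]
Thus $N$ is a normal subgroup of $\alpha(G\times A)$. The latter group contains $\alpha(G\times\{1_G\})=\lambda(G)$, so $N$ is $G$-stable. Finally, $\eta_g[1_G]=g$, so evaluation at $1_G$ is a bijection $N\to G$, and $N$ is regular.
\end{proof}

\begin{remark}
The map $\delta$ has a counterpart in the theory of crossed modules. Let $A$ act on $G$ by conjugation. Under the isomorphism $G\rtimes A\to G\times A$, $(g,b)\mapsto(gb,b^{-1})$, it becomes $(g,b)\mapsto\psi(g)b$. This is the formula used by Loday \cite{Loday82} to pass from a crossed module to a $\mathrm{cat}^1$-group.
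\end{remark}

Koch's second Hopf-Galois structure now comes from the classical description of the centralizer of a regular subgroup.

\begin{corollary}[{\cite[Cor.~3.2]{Koch21}}]\label{opposite}
Put $\eta'_g[h]=h\psi(h^{-1})g\psi(h)$ for $g,h\in G$. Then $N'=\{\eta'_g:g\in G\}$ is the centralizer of $N$ in $\Perm(G)$, and it is regular and $G$-stable.
\end{corollary}

\begin{proof}
The bijection $\varkappa$ identifies the action of $N$ on $G$ with its action on itself by left translation. The centralizer of the left translations of a group is the regular group of right translations. Under $\varkappa$, right translation by $\eta_g$ becomes
\[h\mapsto\eta_h\eta_g[1_G]=\eta_h[g]=\eta'_g[h].\]
So $N'$ is the centralizer of $N$ and is regular. Since $\lambda(G)$ normalizes $N$, it normalizes the centralizer of $N$.
\end{proof}

The kernel also gives a model of the abstract group $N$, that is, of the type of the Hopf-Galois structure.

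\begin{proposition}\label{type}
Let $A=\psi(G)$. Then $N$ is isomorphic to the fiber product
\[\{(x,a)\in G\times A:\psi(x)=a\psi(a^{-1})\}.\]
\end{proposition}

\begin{proof}
The displayed group is $\ker\delta$. The homomorphism $\alpha$ maps it onto $N$, and does so injectively because the $\eta_g$ are distinct.
\end{proof}

\begin{example}
Let $\xi\in S_n$ have order $2$, and let $\psi$ send even permutations to the identity and odd permutations to $\xi$, so that $A=\gen{\xi}$. If $\xi$ is odd, the equation in proposition \ref{type} reads $\psi(x)=1_{S_n}$, and $N\cong A_n\times\gen{\xi}$. If $\xi$ is even, it reads $\psi(x)=a$, so the kernel is the graph of $\psi$ and $N\cong S_n$. These are the two types obtained in \cite[\S4]{Koch21}.
\end{example}

\section{Kernels and Braces}

Like $N$, the group $\lambda(G)$ is the image under $\alpha$ of a kernel, namely that of the projection $G\times A\to A$. This symmetry explains why Koch's brace is bi-skew. The passage from regular subgroups to braces is standard (see \cite[Th.~4.2]{GV17} and \cite[Th.~3.1]{Caranti20}), and we include it for completeness.

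\begin{proposition}[{\cite[\S5]{Koch21}}]
Let $\psi$ be an abelian map on $(G,\cdot)$, and put $g\circ h=g\psi(g^{-1})h\psi(g)$. Then $(G,\cdot,\circ)$ is a bi-skew brace, and $(G,\circ)\cong N$.
\end{proposition}

\begin{proof}
We have $g\circ h=\eta_g[h]=\varkappa(\eta_g\eta_h)$, so $\circ$ is the group law of $N$ transported by $\varkappa$. The left translations of $(G,\cdot)$ and of $(G,\circ)$ form the groups $\lambda(G)$ and $N$ respectively. Both are normal in $\alpha(G\times A)$, so each normalizes the other.

Given $g,h\in G$, there is therefore a $c\in G$ with $\eta_g\lambda(h)=\lambda(c)\eta_g$, that is,
\[g\circ(h\cdot k)=c\cdot(g\circ k)\qquad\text{for all }k\in G.\]
Taking $k=1_G$ gives $c=(g\circ h)\cdot g^{-1}$, which proves the brace relation. The two operations have the same identity element, so the same argument applies with their roles exchanged.
\end{proof}

\end{document}
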